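\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{known}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\Cs}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
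\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title{On the singular schemes of foliations on homogeneous and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which foliations by curves can share a given finite singular scheme. On projective space, Campillo and Olivares proved that the scheme determines the foliation whenever the canonical bundle of the foliation is ample. We show that the same holds, up to automorphisms of the tangent bundle, on every homogeneous projective manifold and every smooth projective toric variety. On a rational homogeneous variety of Picard number one and dimension at least two the answer is complete: a foliation with isolated singularities is determined by its singular scheme if and only if it is not generated by a global vector field. The main step is the vanishing of $H^q(\Omega^p\otimes\Omega^1\otimes L)$ for $q>p$ and $L$ ample.
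\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq2$ and let $L$ be a line bundle on $X$. A foliation by curves $\FF$ with canonical bundle $K_\FF=L$ is the class $[s]$, up to scalars, of a section $s\in H^0(T_X\otimes L)$ that vanishes along no divisor. The zero scheme $Z(s)$ is the singular scheme of $\FF$, and $\FF$ has isolated singularities if $Z(s)$ is finite. We write $\Fol(X,L)$ for the set of these foliations with isolated singularities, and we consider the map
$$
\sigma:\Fol(X,L)\rightarrow\Hilb(X),\qquad [s]\mapsto Z(s).
$$

The problem is to describe the fibers of $\sigma$, that is, to find all the foliations that have the same singularities as a given one. It goes back to G\'omez-Mont and Kempf \cite{GK}. It is posed for foliations of any rank in \cite{AC}, and it is Problem II of \cite{OP}. The group $\Aut(T_X)$ of vector bundle automorphisms acts on each fiber, so the best possible answer is that the fibers are its orbits. On $\PP^n$, where a foliation of degree $d$ has canonical bundle $\OO(d-1)$, the problem was solved in \cite{GK} for reduced singular schemes, in \cite{CO1} for $n=2$, and in general by the following result.

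\begin{known}[Campillo--Olivares, \cite{CO2}]
A foliation by curves of degree $d\geq2$ on $\PP^n$ with isolated singularities is the only foliation of degree $d$ with its singular scheme.
\end{known}

For an arbitrary $X$, it is also proved in \cite{CO2} that the fibers of $\sigma$ are orbits when $L$ is a sufficiently high power of an ample line bundle. Explicit ranges for $L$ have been obtained on Hirzebruch surfaces by Galindo, Monserrat and Olivares \cite{GMO}, and on complete intersection surfaces by Olivares and Posada-Buritic\'a \cite{OP}. For distributions of higher rank on $\PP^n$ we refer to \cite{AC} and \cite{GP}. As far as we know, on Grassmannians and the other flag varieties of higher dimension only the asymptotic statement was available.

The condition $d\geq2$ says that $K_\FF$ is ample. We prove that this hypothesis alone is enough for two large classes of varieties containing $\PP^n$. The first is the class of toric varieties.

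\begin{theorem}\label{toric}
Let $X$ be a smooth projective toric variety, let $L$ be ample and let $[s]\in\Fol(X,L)$. Every $t\in H^0(T_X\otimes L)$ with $Z(t)\supseteq Z(s)$ is equal to $\phi(s)$ for a unique $\phi\in\End(T_X)$, and
$$
\sigma^{-1}(\sigma([s]))=\{[\phi(s)]\mid\phi\in\Aut(T_X)\}.
$$
\end{theorem}

The second class, which takes most of the work, consists of the projective manifolds with a transitive automorphism group.

\begin{theorem}\label{homog}
The conclusions of Theorem \ref{toric} hold for every homogeneous projective manifold $X$ and every ample line bundle $L$.

If moreover $X=G/P$, with $G$ a simple algebraic group and $P$ any parabolic subgroup, then $\sigma$ is injective.
\end{theorem}

Neither theorem requires the foliation to be general or its singular scheme to be reduced. Ampleness cannot be replaced by nefness, see Example \ref{nef}, and we do not describe the fibers for non-ample $L$ in general. When the Picard number is one, however, we can treat all foliations with isolated singularities, without fixing the canonical bundle in advance.

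\begin{theorem}\label{picard}
Let $X$ be a rational homogeneous variety of Picard number one and dimension at least two, and let $\FF$ be a foliation by curves on $X$ with isolated singularities. Then $\FF$ is the only foliation by curves on $X$ with its singular scheme if and only if $K_\FF\not\cong\OO_X$.
\end{theorem}

We use the Koszul complex of $s$ to compare the sections vanishing on $Z(s)$ with the endomorphisms of the bundle. This technique is the one of \cite{CO2} and \cite{AC}, and it is applied to eigenschemes of tensors in \cite{Tu}. It reduces the theorems above to the next statement.

\begin{theorem}\label{vanishing}
Let $X$ be a homogeneous projective manifold or a smooth projective toric variety, and let $L$ be an ample line bundle. Then
$$
H^q(X,\Omega^p_X\otimes\Omega^1_X\otimes L)=0\quad\text{for all }q>p\geq0.
$$
\end{theorem}

On $\PP^n$ this follows from Bott's formula. On a general $G/P$ the bundles $\Omega^p_X$ are not completely reducible, and their ample twists can have higher cohomology, already on quadrics \cite{Sn}. Broer proved that $H^q(\Omega^p_X\otimes L)=0$ for $q>p$ and $L$ nef, and extended this to a class of homogeneous vector bundles \cite{Br1}, \cite{Br2}; see also \cite{Bri}. The difficulty with $\Omega^1_X\otimes L$ is that the highest weights of its composition factors need not be dominant. We handle it with a vanishing criterion, Theorem \ref{criterion}, which allows non-dominant weights and tests only the weights that are dominant for a Levi subgroup.

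Section 2 contains examples and the results we quote. In Section 3 we carry out the Koszul argument and prove Theorem \ref{toric}. Section 4 treats homogeneous varieties and proves Theorems \ref{homog} and \ref{picard}.

\section{Preliminaries}

\subsection{Foliations and singular schemes}

If $Z(s)$ is finite, then $s$ is a regular section of a bundle of rank $n$. Hence its Koszul complex resolves $\OO_{Z(s)}$, and $Z(s)$ has length $c_n(T_X\otimes L)$. If $X$ is homogeneous and $L$ is globally generated, then $T_X\otimes L$ is globally generated, so $\Fol(X,L)$ is a dense open subset of $\PP H^0(T_X\otimes L)$.

\begin{example}
Let $X$ be the Grassmannian of $k$-dimensional subspaces $W$ of $V$, so that $T_{X,W}=\Hom(W,V/W)$. A homogeneous polynomial map $A:\bigwedge^kV\rightarrow\End(V)$ of degree $d$ defines a section $s_A$ of $T_X(d)$. Its zeros are the subspaces $W=\langle w_1,\dots,w_k\rangle$ that are invariant under $A(w_1\wedge\dots\wedge w_k)$. For $d\geq1$, Theorem \ref{homog} says that the scheme of these subspaces, if finite, determines $s_A$ up to a scalar. For $d=0$ this fails, because all diagonal matrices with distinct eigenvalues have the same invariant subspaces.
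\end{example}

\begin{example}\label{nef}
The variety $X=\PP^1\times\PP^2$ is both toric and homogeneous. For the nef bundle $L=\OO(1,0)$ we have $T_X\otimes L=\OO(3,0)\oplus(\OO(1)\boxtimes T_{\PP^2})$. Take coprime binary forms $f$ and $g$ of degrees $3$ and $1$, and a vector field $\xi$ on $\PP^2$ given by a diagonal matrix with distinct eigenvalues. The section $(f,g\xi)$ has zero scheme $Z(f)\times Z(\xi)$, which does not depend on $\xi$. Since $\End(T_X)=\CC^2$ acts by rescaling the two components, this fiber of $\sigma$ contains infinitely many orbits.
\end{example}

\begin{definition}
A smooth projective variety $X$ has property (V) if
$$
H^q(X,\Omega_X^p\otimes L)=0\quad\text{and}\quad H^q(X,\Omega_X^p\otimes\Omega^1_X\otimes L)=0
$$
for every ample line bundle $L$ and all $q>p\geq0$.
\end{definition}

\begin{example}
The range $q>p$ cannot be enlarged to $q\geq p$, even for $p\geq1$. On $\PP^n$ there is an exact sequence
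$$
0\rightarrow\Omega^p\otimes\Omega^1(1)\rightarrow(\Omega^p)^{\oplus(n+1)}\rightarrow\Omega^p(1)\rightarrow0.
$$
For $1\leq p\leq n$ the last term has no cohomology, so $h^p(\Omega^p\otimes\Omega^1(1))=n+1$.
\end{example}

\subsection{Cohomological tools}\label{tools}

For toric varieties we need two results, see \cite[Section 9.3]{CLS} and \cite[Theorem 2.4]{Ma}.

\begin{known}[Bott--Danilov--Steenbrink; Mavlyutov]
Let $X$ be a smooth projective toric variety. If $L$ is ample, then $H^q(\Omega^p_X\otimes L)=0$ for $q>0$. If $L$ is nef, then $H^q(\Omega^p_X\otimes L)=0$ for $q>p$.
\end{known}

Now let $G$ be a connected reductive group with a maximal torus, whose Lie algebra is $\ft$. Let $\Phi^+$ be a set of positive roots and let $\rho$ be their half sum. We let $B$ be the Borel subgroup with Lie algebra $\fb=\ft\oplus\fn$, where $\fn$ is the sum of the \emph{negative} root spaces. For a parabolic subgroup $P\supseteq B$ and a $P$-module $F$, we write $\EE_P(F)$ for the associated bundle on $G/P$. The functor $\EE_P$ is exact and sends $G$-modules to trivial bundles. We apply it to graded modules one degree at a time. For a weight $\mu$ we put $L_\mu=\EE_B(\CC_\mu)$.

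\begin{known}[Bott]
If there is an element $w$ of the Weyl group such that $\kappa=w(\mu+\rho)-\rho$ is dominant, then $H^{\ell(w)}(G/B,L_\mu)$ is the irreducible module of highest weight $\kappa$ and the other cohomology groups of $L_\mu$ vanish. If there is no such $w$, they all vanish.
\end{known}

Consider the set of weights
$$
\Cs=\{\mu\mid\langle\mu,\beta^\vee\rangle\geq-1\text{ for all }\beta\in\Phi^+\}.
$$

\begin{known}[Broer, Theorem 2.4 of \cite{Br1}; see also Theorem 2 of \cite{KLT}]
If $\mu\in\Cs$, then $H^i(G/B,\EE_B(\Sym\fn^*\otimes\CC_\mu))=0$ for all $i>0$.
\end{known}

The $B$-module $\fb^*$ is an extension of $\fn^*$ by the trivial module $\ft^*$. Thus $\Sym^k\fb^*$ has a filtration with quotients $\Sym^j\ft^*\otimes\Sym^{k-j}\fn^*$, and Broer's theorem gives
\begin{equation}\label{broer}
H^i(G/B,\EE_B(\Sym\fb^*\otimes\CC_\mu))=0\quad\text{for }i>0\text{ and }\mu\in\Cs.
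\end{equation}

We also use the geometric construction of free resolutions, in the following form \cite[Theorems 5.1.2 and 5.4.1]{We}.

\begin{known}[Kempf--Lascoux--Weyman]
Let a reductive group $M$ act on a smooth projective variety $Y$. Let $U$ be an $M$-module, $\mathcal S\subseteq U\otimes\OO_Y$ an equivariant subbundle with quotient $\mathcal Q$, and $\mathcal V$ an equivariant vector bundle. Suppose that $\Sym\mathcal S^*\otimes\mathcal V$ has no higher cohomology. Then the $\Sym U^*$-module $H^0(Y,\Sym\mathcal S^*\otimes\mathcal V)$ has a finite $M$-equivariant free resolution whose $i$-th term is
$$
\Sym U^*\otimes\bigoplus_{j\geq0}H^j\Big(Y,\bigwedge\nolimits^{i+j}\mathcal Q^*\otimes\mathcal V\Big).
$$
\end{known}

Finally, if $G$ is simple, the tangent bundle of $G/P$ is stable with respect to the anticanonical polarization \cite{AB}. In particular
\begin{equation}\label{simple}
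\End(T_{G/P})=\CC.
\end{equation}

\section{Toric Varieties}

We start with the consequence of property (V) that is used for both classes of varieties. The second line bundle $L'$ will be needed for Theorem \ref{picard}.

\begin{lemma}\label{koszul}
Suppose that $X$ has property (V). Let $L$ and $L'$ be line bundles such that $L$ and $L^{2}\otimes L'^{-1}$ are ample, and let $s\in H^0(T_X\otimes L)$ have finite zero scheme $Z$. Then
$$
\Hom(T_X\otimes L,T_X\otimes L')\rightarrow H^0(\II_Z\otimes T_X\otimes L'),\qquad\phi\mapsto\phi(s),
$$
is an isomorphism.
\end{lemma}

\begin{proof}
The Koszul resolution of $\II_Z$, twisted by $T_X\otimes L'$, is an exact sequence
$$
0\rightarrow C_n\rightarrow\dots\rightarrow C_2\rightarrow C_1\rightarrow\II_Z\otimes T_X\otimes L'\rightarrow0,
$$
where $C_r=\Omega^r_X\otimes T_X\otimes L^{-r}\otimes L'$. The map in the statement is induced by the last arrow. Since $\omega_X\otimes\bigwedge^rT_X\cong\Omega_X^{n-r}$, Serre duality gives
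$$
H^j(C_r)^*\cong H^{n-j}(\Omega^{n-r}_X\otimes\Omega^1_X\otimes L^r\otimes L'^{-1}).
$$
For $r\geq2$ the line bundle $L^r\otimes L'^{-1}$ is ample, so (V) implies that $H^j(C_r)=0$ for $j<r$.

For $2\leq r\leq n$ let $K_r$ be the image of $C_r$ in $C_{r-1}$, and put $K_{n+1}=0$. From $0\rightarrow K_{r+1}\rightarrow C_r\rightarrow K_r\rightarrow0$ we get exact sequences
$$
H^j(C_r)\rightarrow H^j(K_r)\rightarrow H^{j+1}(K_{r+1}).
$$
By descending induction on $r$, we have $H^j(K_r)=0$ for $j<r$. In particular $H^0(K_2)=H^1(K_2)=0$. This proves the lemma, because $K_2$ is the kernel of $C_1\rightarrow\II_Z\otimes T_X\otimes L'$.
\end{proof}

\begin{cor}\label{fibers}
Suppose that $X$ has property (V), let $L$ be ample and let $[s]\in\Fol(X,L)$. Every $t\in H^0(T_X\otimes L)$ with $Z(t)\supseteq Z(s)$ is equal to $\phi(s)$ for a unique $\phi\in\End(T_X)$. Moreover, $Z(t)=Z(s)$ if and only if $\phi$ is invertible.
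\end{cor}

\begin{proof}
The first assertion is Lemma \ref{koszul} with $L'=L$. An automorphism does not change the zero scheme. Conversely, if $Z(t)=Z(s)$, the first assertion applied to $t$ gives $s=\psi(t)$. Then $\psi\phi(s)=s$ and $\phi\psi(t)=t$, so $\psi\phi=\phi\psi=\mathrm{id}$ by uniqueness.
\end{proof}

For the rest of this section $X$ is a smooth projective toric variety. Let $D_1,\dots,D_m$ be its invariant prime divisors and $v_1,\dots,v_m$ the primitive generators of the corresponding rays. The next lemma is due to Musta\c{t}\u{a} \cite{Mu}, and we include a proof.

\begin{lemma}\label{minusD}
If $L$ is ample, then $L(-D_i)$ is globally generated for every $i$.
\end{lemma}

\begin{proof}
Write $L=\OO(\sum a_jD_j)$ and let $\Delta=\{u\mid\langle u,v_j\rangle\geq-a_j\text{ for all }j\}$. This is a lattice polytope with one vertex $u_\tau$ for each maximal cone $\tau$. The polytope of $L(-D_i)$ is
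$$
\Delta'=\{u\in\Delta\mid\langle u,v_i\rangle\geq-a_i+1\}.
$$
We must check that the character $u'_\tau$ which generates $L(-D_i)$ on the chart of $\tau$ lies in $\Delta'$.

If $v_i\notin\tau$, then $u'_\tau=u_\tau$. By ampleness the integer $\langle u_\tau,v_i\rangle$ is larger than $-a_i$, so $u'_\tau\in\Delta'$. If $v_i\in\tau$, then $u'_\tau=u_\tau+e$, where $e$ is the lattice vector with value $1$ on $v_i$ and $0$ on the other generators of $\tau$. This vector is the primitive direction of an edge of $\Delta$ at $u_\tau$. The edge has integral endpoints, so $u_\tau+e\in\Delta$, and hence $u'_\tau\in\Delta'$.
\end{proof}

\begin{lemma}\label{Vtoric}
Every smooth projective toric variety has property (V).
\end{lemma}

\begin{proof}
Let $L$ be ample. The Bott--Danilov--Steenbrink theorem gives the first vanishing in (V), and also the second one for $p=0$. So let $q>p\geq1$. We tensor the Euler sequence \cite[Theorem 8.1.6]{CLS}
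$$
0\rightarrow\Omega^1_X\rightarrow\bigoplus_{i=1}^m\OO(-D_i)\rightarrow\OO^{\oplus(m-n)}\rightarrow0
$$
with $\Omega^p_X\otimes L$, and we obtain the exact sequence
$$
H^{q-1}(\Omega^p_X\otimes L)^{\oplus(m-n)}\rightarrow H^q(\Omega^p_X\otimes\Omega^1_X\otimes L)\rightarrow\bigoplus_{i=1}^mH^q(\Omega^p_X\otimes L(-D_i)).
$$
The left term vanishes because $q-1>0$. The right term vanishes by Lemma \ref{minusD} and Mavlyutov's theorem.
\end{proof}

This proves the toric case of Theorem \ref{vanishing}. Together with Corollary \ref{fibers}, it proves Theorem \ref{toric}.

\section{Homogeneous Varieties}

Let $G$ be semisimple and simply connected, and let $X=G/P$ with $P\supseteq B$. We denote by $\fu$ the Lie algebra of the unipotent radical of $P$, and by $M$ the Levi subgroup containing the maximal torus. We regard $M$-modules as $P$-modules through $P\rightarrow M$. Thus $\fm=\fp/\fu$, and the Borel subgroup $B_M=B\cap M$ has Lie algebra $\fb_M=\fb/\fu$.

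Let $\Phi_M^+$ be the set of positive roots of $M$. We write $\kappa\leq\nu$ if $\nu-\kappa$ is a sum of elements of $\Phi^+_M$. For an $M$-dominant weight $\nu$, let $V_\nu$ be the irreducible $M$-module of highest weight $\nu$. The $V_\nu$ are all the irreducible $P$-modules, and the $M$-dominant weights of $V_\nu$ are exactly the $M$-dominant weights $\kappa\leq\nu$.

The Killing form identifies $(\fg/\fp)^*$ with $\fu$. Hence $\Omega^1_X=\EE_P(\fu)$, and the weights of $\fu$ are the roots $-\alpha$ with $\alpha\in\Phi^+\setminus\Phi_M^+$.

\begin{definition}
A finite dimensional $P$-module $F$ is $P$-acyclic if
$$
H^i(G/P,\EE_P(\Sym\fp^*\otimes F))=0\quad\text{for all }i>0.
$$
\end{definition}

Extensions and direct summands of $P$-acyclic modules are $P$-acyclic. The link with differential forms is an argument of Broer, see also \cite{Bri}.

\begin{lemma}\label{forms}
If $F$ is $P$-acyclic, then $H^q(X,\Omega^p_X\otimes\EE_P(F))=0$ for $q>p$.
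\end{lemma}

\begin{proof}
The sequence $0\rightarrow(\fg/\fp)^*\rightarrow\fg^*\rightarrow\fp^*\rightarrow0$ induces an exact sequence of $P$-modules
$$
0\rightarrow\bigwedge\nolimits^p(\fg/\fp)^*\rightarrow\bigwedge\nolimits^p\fg^*\rightarrow\bigwedge\nolimits^{p-1}\fg^*\otimes\fp^*\rightarrow\dots\rightarrow\Sym^p\fp^*\rightarrow0.
$$
Tensor it with $F$ and apply $\EE_P$. This gives a right resolution of $\Omega^p_X\otimes\EE_P(F)$ by the bundles $\bigwedge^{p-k}\fg^*\otimes\EE_P(\Sym^k\fp^*\otimes F)$, placed in the degrees $k=0,\dots,p$. None of them has higher cohomology, so the complex of their global sections computes the cohomology of $\Omega^p_X\otimes\EE_P(F)$.
\end{proof}

To produce $P$-acyclic modules we push the vanishing \eqref{broer} forward from $G/B$ to $G/P$. Put $R=\Sym\fm^*$. It is a $P$-stable subalgebra of $\Sym\fp^*$, and $\Sym\fp^*$ is free over it. For an $M$-dominant weight $\nu$ we consider the $M$-equivariant $R$-module
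$$
N_\nu=H^0\big(M/B_M,\EE_{B_M}(\Sym\fb_M^*\otimes\CC_\nu)\big).
$$
The higher cohomology of the same sheaf vanishes, by \eqref{broer} for the group $M$.

\begin{lemma}\label{push}
Let $\nu$ be $M$-dominant and let $W$ be a $P$-module. For every $i$,
$$
H^i\big(G/B,\EE_B(\Sym\fb^*\otimes\CC_\nu\otimes W)\big)\cong H^i\big(G/P,\EE_P((\Sym\fp^*\otimes_RN_\nu)\otimes W)\big).
$$
\end{lemma}

\begin{proof}
We have $P/B=M/B_M$, and $\fb$ is the preimage of $\fb_M$ under $\fp\rightarrow\fm$. Therefore
$$
P\times^B\fb=\fp\times_\fm\big(M\times^{B_M}\fb_M\big).
$$
The cohomology of $\EE_B(\Sym\fb^*\otimes\CC_\nu)$ on $P/B$ is the cohomology of the pullback of $L_\nu$ to $P\times^B\fb$. By flat base change along $\fp\rightarrow\fm$, it is the $P$-module $\Sym\fp^*\otimes_RN_\nu$ in degree zero, and it vanishes in positive degrees. So the direct image of $\EE_B(\Sym\fb^*\otimes\CC_\nu)$ under $G/B\rightarrow G/P$ is $\EE_P(\Sym\fp^*\otimes_RN_\nu)$, and its higher direct images are zero. The projection formula and the Leray spectral sequence finish the proof.
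\end{proof}

The next lemma says that $N_\nu$ and the free module $R\otimes V_\nu$ are related in a triangular way. Relations of this kind are familiar on the nilpotent cone \cite{Be}, and the computation with weights goes back to Kostant \cite{Ko}.

\begin{lemma}\label{resolution}
Let $\nu$ be $M$-dominant. There is a finite $M$-equivariant resolution
$$
\dots\rightarrow R\otimes F_1\rightarrow R\otimes F_0\rightarrow N_\nu\rightarrow0,\qquad F_i=\bigoplus_{j\geq0}H^j\big(M/B_M,\Omega^{i+j}_{M/B_M}\otimes L_\nu\big).
$$
The module $V_\nu$ is a direct summand of $F_0$. For $i\geq1$, every irreducible summand $V_\kappa$ of $F_i$ has $\kappa<\nu$.
\end{lemma}

\begin{proof}
The resolution is given by the Kempf--Lascoux--Weyman theorem for the subbundle $\EE_{B_M}(\fb_M)$ of $\fm\otimes\OO$, whose quotient is the tangent bundle of $M/B_M$. The summand of $F_0$ with $j=0$ is $V_\nu$.

Let $\rho_M$ be the half sum of $\Phi^+_M$. For $I\subseteq\Phi_M^+$, let $\Sigma_I$ be the sum of the roots in $I$ and put $\Psi_I=(\Phi^+_M\setminus I)\cup(-I)$. The half sum of $\Psi_I$ is $\rho_M-\Sigma_I$. The sets $\Psi_I$ are the sets that contain exactly one root from each pair of opposite roots of $M$, so the Weyl group of $M$ permutes them.

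The bundle $\Omega^{i+j}_{M/B_M}\otimes L_\nu$ is filtered by the line bundles $L_{\nu-\Sigma_I}$ with $|I|=i+j$. Suppose that $V_\kappa$ occurs in its $j$-th cohomology group. By Bott's theorem there are a set $I$ with $|I|=i+j$ and an element $w$ of length $j$ in the Weyl group of $M$ such that
$$
\kappa+\rho_M=w(\nu+\rho_M-\Sigma_I).
$$
Write $w\Psi_I=\Psi_J$. Then $\kappa=w\nu-\Sigma_J\leq\nu$, because $w\nu\leq\nu$. If $\kappa=\nu$, then $J$ is empty, that is, $w\Psi_I=\Phi^+_M$. In this case $I$ is the set of positive roots that $w$ makes negative. Hence $|I|=\ell(w)=j$, which means that $i=0$.
\end{proof}

\begin{theorem}\label{criterion}
Let $F$ be a finite dimensional $P$-module. If all the $M$-dominant weights of $F$ belong to $\Cs$, then $F$ is $P$-acyclic.
\end{theorem}

\begin{proof}
The composition factors of $F$ satisfy the same hypothesis, so we may assume that $F=V_\nu$. We argue by induction on the number of $M$-dominant weights $\kappa<\nu$. For each such $\kappa$, the $M$-dominant weights of $V_\kappa$ are weights of $V_\nu$, so $V_\kappa$ is $P$-acyclic by induction.

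Apply the exact functor $\EE_P(\Sym\fp^*\otimes_R-)$ to the resolution of Lemma \ref{resolution}. We get a finite exact sequence
$$
\dots\rightarrow\mathcal G_2\rightarrow\mathcal G_1\rightarrow\mathcal G_0\rightarrow\mathcal N\rightarrow0,
$$
where $\mathcal G_i=\EE_P(\Sym\fp^*\otimes F_i)$ and $\mathcal N=\EE_P(\Sym\fp^*\otimes_RN_\nu)$.

For $i\geq1$ the module $F_i$ is a sum of modules $V_\kappa$ with $\kappa<\nu$, so $\mathcal G_i$ has no higher cohomology. The kernel of $\mathcal G_0\rightarrow\mathcal N$ has a finite left resolution by these sheaves, so it has no higher cohomology either. Since $\nu\in\Cs$, the same holds for $\mathcal N$, by \eqref{broer} and Lemma \ref{push} with $W=\CC$. It follows that $\mathcal G_0$ has no higher cohomology. Thus $F_0$ is $P$-acyclic, and so is its direct summand $V_\nu$.
\end{proof}

We now apply the criterion to the twisted cotangent bundle. An ample line bundle on $X$ has the form $\EE_P(\CC_\lambda)$, where
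\begin{equation}\label{ample}
\langle\lambda,\beta^\vee\rangle=0\ \text{ for }\beta\in\Phi^+_M,\qquad\langle\lambda,\beta^\vee\rangle\geq1\ \text{ for }\beta\in\Phi^+\setminus\Phi^+_M.
\end{equation}

\begin{lemma}\label{notG2}
If $G$ is simple and not of type $G_2$, and $\lambda$ satisfies \eqref{ample}, then $\fu\otimes\CC_\lambda$ is $P$-acyclic.
\end{lemma}

\begin{proof}
Let $\nu=\lambda-\alpha$ be an $M$-dominant weight of $\fu\otimes\CC_\lambda$ and let $\beta\in\Phi^+$. If $\beta\in\Phi_M^+$, then $\langle\nu,\beta^\vee\rangle\geq0$. Otherwise $\langle\lambda,\beta^\vee\rangle\geq1$. Outside type $G_2$ any two roots satisfy $\langle\alpha,\beta^\vee\rangle\leq2$, so $\langle\nu,\beta^\vee\rangle\geq-1$. Hence $\nu\in\Cs$, and Theorem \ref{criterion} applies.
\end{proof}

In type $G_2$ we denote by $a$ the short simple root and by $b$ the long one. If $\Phi_M^+=\{b\}$, then $X$ is the five dimensional quadric, which is also homogeneous under a group of type $B_3$. Two parabolic subgroups remain.

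\begin{lemma}\label{G2}
Let $G$ be of type $G_2$ and let $\Phi^+_M$ be $\{a\}$ or empty. If $\lambda$ satisfies \eqref{ample}, then $\fu\otimes\CC_\lambda$ is $P$-acyclic.
\end{lemma}

\begin{proof}
As in the previous proof, an $M$-dominant weight $\lambda-\alpha$ can fail to lie in $\Cs$ only if some $\beta\in\Phi^+\setminus\Phi^+_M$ has $\langle\lambda,\beta^\vee\rangle=1$ and $\langle\alpha,\beta^\vee\rangle=3$. Such a root $\beta$ is short. The short positive roots $a$, $a+b$, $2a+b$ have coroots
$$
a^\vee,\qquad a^\vee+3b^\vee,\qquad 2a^\vee+3b^\vee.
$$
Since $\langle\lambda,b^\vee\rangle\geq1$, we must have $\beta=a$, and then $\alpha=3a+b$. So Theorem \ref{criterion} proves the lemma unless $P=B$ and $\langle\lambda,a^\vee\rangle=1$. In this last case $\fu=\fn$, and we know that
\begin{equation}\label{others}
\lambda-\alpha\in\Cs\quad\text{for all }\alpha\in\Phi^+\setminus\{3a+b\}.
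\end{equation}

Let $Q\supset B$ be the parabolic subgroup whose Levi subgroup has roots $\pm a$. For the rest of the proof, $R$, $V_\lambda$ and $N_\lambda$ refer to $Q$. The $B$-module $\fn$ has a filtration with quotients $\CC_{-3a-2b}$, $W$ and $\CC_{-a}$, where $W$ is the irreducible $Q$-module with weights $-b-ia$, $0\leq i\leq3$. After twisting by $\lambda$, the two quotients of dimension one are $B$-acyclic by \eqref{broer} and \eqref{others}. It remains to show that $\CC_\lambda\otimes W$ is $B$-acyclic.

On $Q/B=\PP^1$ we have $L_\lambda=\OO(1)$ and $\Omega^1\otimes L_\lambda=\OO(-1)$. The resolution of Lemma \ref{resolution} therefore has a single term, and $N_\lambda=R\otimes V_\lambda$. By Lemma \ref{push}, the module $\CC_\lambda\otimes W$ is $B$-acyclic if and only if $V_\lambda\otimes W$ is $Q$-acyclic. The weights of $V_\lambda\otimes W$ are $\lambda-b-ia$ for $0\leq i\leq4$, and
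$$
\langle\lambda-b-ia,a^\vee\rangle=4-2i.
$$
Those that are dominant for the Levi subgroup of $Q$ are $\lambda-b$, $\lambda-(a+b)$ and $\lambda-(2a+b)$. They lie in $\Cs$ by \eqref{others}, and we conclude by Theorem \ref{criterion} for $Q$.
\end{proof}

\begin{theorem}\label{Vhomog}
Every homogeneous projective manifold has property (V).
\end{theorem}

\begin{proof}
First let $X=G/P$ with $G$ simple, where we take $G$ of type $B_3$ if $X$ is the five dimensional quadric. Let $L=\EE_P(\CC_\lambda)$ be ample. The module $\CC_\lambda$ is $P$-acyclic by Theorem \ref{criterion}, and $\fu\otimes\CC_\lambda$ is $P$-acyclic by Lemmas \ref{notG2} and \ref{G2}. Lemma \ref{forms} then gives both vanishings in (V). Abelian varieties also have property (V), since their cotangent bundle is trivial and their ample line bundles have no higher cohomology.

By the Borel--Remmert theorem \cite{BR}, a homogeneous projective manifold is a product $X=X_0\times X_1\times\dots\times X_k$, where $X_0$ is an abelian variety, possibly a point, and $X_i=G_i/P_i$ with $G_i$ simple for $i\geq1$. As $H^1(X_i,\OO)=0$ for $i\geq1$, every ample line bundle on $X$ is an external product of ample line bundles $L_i$. The bundles $\Omega^p_X\otimes L$ and $\Omega^p_X\otimes\Omega^1_X\otimes L$ are direct sums of external products $\mathcal A_0\boxtimes\dots\boxtimes\mathcal A_k$, in which each $\mathcal A_i$ is equal to
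$$
\Omega^{p_i}_{X_i}\otimes L_i\quad\text{or}\quad\Omega^{p_i}_{X_i}\otimes\Omega^1_{X_i}\otimes L_i,\qquad\text{with }\sum_ip_i=p.
$$
The cohomology of $\mathcal A_i$ lies in degrees at most $p_i$. By the K\"unneth formula, that of the product lies in degrees at most $p$.
\end{proof}

This completes the proof of Theorem \ref{vanishing}. The first part of Theorem \ref{homog} follows from Theorem \ref{Vhomog} and Corollary \ref{fibers}, and the second part then follows from \eqref{simple}.

\subsection{The case of Picard number one}

To prove Theorem \ref{picard} we must also consider foliations whose canonical bundle is not ample. When it is trivial, uniqueness always fails.

\begin{lemma}\label{fields}
Let $X$ be a rational homogeneous variety of dimension $n\geq2$ and let $s\in H^0(T_X)$ have finite zero scheme. Then there is a vector field with the same zero scheme which is not a multiple of $s$.
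\end{lemma}

\begin{proof}
The group $\Aut^0(X)$ is semisimple \cite{De}. We may take $G$ to be its universal cover, so that $H^0(T_X)=\fg$. The rank of $\fg$ is at least two, because $n\geq2$.

Let $U\subseteq\fg$ be the open set of vector fields with finite zero scheme. The universal zero scheme is a local complete intersection of dimension $\dim U$ and it is finite over $U$, so it is flat over $U$. Therefore the function
$$
h(\xi)=\dim\ker\big(\fg\rightarrow H^0(T_X|_{Z(\xi)})\big)
$$
is upper semicontinuous on $U$.

Let $\xi$ be regular semisimple, and let $\ft$ be the Cartan subalgebra containing it. A parabolic subalgebra contains $\xi$ if and only if it contains $\ft$, so the zeros of $\xi$ are the finitely many common zeros of $\ft$. They are reduced, since the eigenvalues of $\xi$ at each of them are values of roots on $\xi$. Hence $h(\xi)\geq\dim\ft\geq2$. Regular semisimple elements are dense, so $h(s)\geq2$.

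Choose $t$ vanishing on $Z(s)$ and not proportional to $s$. For general $c\in\CC$ the zero scheme of $s+ct$ is finite and contains $Z(s)$. Both schemes have length $c_n(T_X)$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{picard}]
If $K_\FF$ is trivial we apply Lemma \ref{fields}. Otherwise let $\OO(1)$ be the ample generator of the Picard group and write $K_\FF=\OO(k)$ with $k\neq0$. Let $\FF'$ be a foliation with the same singular scheme, and write $K_{\FF'}=\OO(k')$. Choose sections $s$ and $s'$ defining $\FF$ and $\FF'$. Since the Picard number is one, $X=G/P$ with $G$ simple, so \eqref{simple} holds.

Suppose first that $\max(k,k')\geq1$. Exchanging the two foliations if necessary, we may assume that $k\geq k'$ and $k\geq1$. Then $\OO(2k-k')$ is ample, and Lemma \ref{koszul} gives $s'=\phi(s)$ for a nonzero map $\phi:T_X\rightarrow T_X(k'-k)$. If $k'<k$, the product of $\phi$ with a nonzero section of $\OO(k-k')$ is a nonzero endomorphism of $T_X$ that vanishes along a divisor, which contradicts \eqref{simple}. So $k'=k$, the map $\phi$ is a scalar, and $\FF'=\FF$.

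In the remaining case $k<0$ and $k'\leq0$. By Wahl's theorem \cite{Wa}, if $A$ is an ample line bundle on a projective manifold of dimension $n\geq2$ and $H^0(T_X\otimes A^{-1})\neq0$, then $(X,A)=(\PP^n,\OO(1))$. Thus $X=\PP^n$, $k=-1$ and $k'\in\{-1,0\}$. The section $s\in H^0(T_{\PP^n}(-1))=\CC^{n+1}$ vanishes exactly at the reduced point that it spans, and this point determines $[s]$. A finite zero scheme of a vector field on $\PP^n$ has length $n+1$, so $k'\neq0$. Hence $k'=-1$ and $\FF'=\FF$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and M. Corr\^ea Jr., \emph{On degeneracy schemes of maps of vector bundles and applications to holomorphic foliations}, Math. Z. 276 (2014), 505--515.

\bibitem{AB} H. Azad and I. Biswas, \emph{A note on the tangent bundle of $G/P$}, Proc. Indian Acad. Sci. Math. Sci. 120 (2010), 69--71.

\bibitem{Be} R. Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory 7 (2003), 1--18.

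\bibitem{BR} A. Borel and R. Remmert, \emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}, Math. Ann. 145 (1962), 429--439.

\bibitem{Bri} M. Brion, \emph{Vanishing theorems for Dolbeault cohomology of log homogeneous varieties}, Tohoku Math. J. 61 (2009), 365--392.

\bibitem{Br1} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993), 1--20.

\bibitem{Br2} A. Broer, \emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles}, J. Reine Angew. Math. 493 (1997), 153--169.

\bibitem{CO1} A. Campillo and J. Olivares, \emph{Polarity with respect to a foliation and Cayley--Bacharach theorems}, J. Reine Angew. Math. 534 (2001), 95--118.

\bibitem{CO2} A. Campillo and J. Olivares, \emph{On sections with isolated singularities of twisted bundles and applications to foliations by curves}, Math. Res. Lett. 10 (2003), 651--658.

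\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{De} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem{GMO} C. Galindo, F. Monserrat and J. Olivares, \emph{Foliations with isolated singularities on Hirzebruch surfaces}, arXiv:2007.10071.

\bibitem{GP} L. Giraldo and A. J. Pan-Collantes, \emph{On the singular scheme of codimension one holomorphic foliations in $\PP^3$}, arXiv:0812.3369.

\bibitem{GK} X. G\'omez-Mont and G. Kempf, \emph{Stability of meromorphic vector fields in projective spaces}, Comment. Math. Helv. 64 (1989), 462--473.

\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{KLT} S. Kumar, N. Lauritzen and J. F. Thomsen, \emph{Frobenius splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999), 603--621.

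\bibitem{Ma} A. Mavlyutov, \emph{Cohomology of rational forms and a vanishing theorem on toric varieties}, J. Reine Angew. Math. 615 (2008), 45--58.

\bibitem{Mu} M. Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. 54 (2002), 451--470.

\bibitem{OP} J. Olivares and D. Posada-Buritic\'a, \emph{Effective results for foliations on smooth projective complete intersection surfaces}, arXiv:2608.09877.

\bibitem{Sn} D. Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. 276 (1986), 159--176.

\bibitem{Tu} E. Turatti, \emph{On tensors that are determined by their singular tuples}, arXiv preprint, 2021.

\bibitem{Wa} J. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983), 315--322.

\bibitem{We} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

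\end{thebibliography}

\end{document}
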